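\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\cov}{cov}

\begin{document}

\title[Growth in Burnside groups of even exponent]{Uniform growth of subgroups in Burnside groups of even exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in a Burnside quotient of a non-elementary hyperbolic group, of large and suitably divisible even exponent, every infinite finitely generated subgroup has uniform exponential growth and is uniformly non-amenable. The constants depend neither on the subgroup nor on the exponent. This confirms a prediction of Coulon and Steenbock, and answers a question of de la Harpe for free Burnside groups of all large exponents. We also prove Safin's product set inequality in these groups, with a necessary correction for finite subgroups.
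\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results and background}
Let $H$ be a group generated by a finite symmetric set $S$ containing $1$. Its \textit{growth rate} is
$$\omega(H,S):=\lim_{j\to\infty}\frac{\log |S^j|}{j},$$
and $H$ has \textit{uniform exponential growth} if $\inf_S\omega(H,S)>0$. A stronger property is \textit{uniform non-amenability}: there is $c>0$ such that $\max_{s\in S}\|sf-f\|\ge c$ for every such $S$ and every unit vector $f\in\ell^2(H)$.

De la Harpe \cite{dlH} asked whether infinite free Burnside groups $B(m,n)$ have uniform exponential growth. For large odd $n$, Osin \cite{Os} and Atabekyan \cite{At} proved that they are uniformly non-amenable. Coulon and Steenbock \cite{CS} then studied $G/G^n$, where $G$ is a non-cyclic torsion-free hyperbolic group and $n$ is large and odd. Extending Safin's theorem on free groups \cite{Sa}, they showed that
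\begin{equation}\label{CSEq}
|V^j|\ge (c|V|)^{[(j+1)/2]}
\end{equation}
for every finite set $V$ not contained in a finite cyclic subgroup.

Burnside groups of large even exponent are infinite too \cite{Iv,Ly,IO96,Cou}. However, they contain arbitrarily large finite subgroups with infinite centralizers, and the known growth arguments break down. In \cite[\S1.4]{CS}, Coulon and Steenbock predict that the growth rates of their infinite subgroups still have a common positive lower bound. They also ask whether (\ref{CSEq}) remains true. We settle both questions.

For a finite set $S$, let $\cov(S)$ be the least number of left cosets of a single finite subgroup needed to cover $S$. If $1\in S$ and $\langle S\rangle$ is infinite, then $\cov(S)\ge2$.

\begin{thm}\label{mainthm}
Let $G$ be a non-elementary hyperbolic group. There are integers $p,n_0,\kappa\ge1$ such that the following holds for every multiple $n\ge n_0$ of $p$. If $S\subset G/G^n$ is a finite symmetric set containing $1$, then
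$$|S^\kappa A|\ge \cov(S)\cdot|A|$$
for every finite set $A\subset G/G^n$. If $G$ is free, one can take $p=128$.
\end{thm}

\begin{cor}\label{maincor}
Let $G,n,S$ be as in Theorem \ref{mainthm}, and let $H=\langle S\rangle$.
\begin{enumerate}
\item If $H$ is infinite, then $\omega(H,S)\ge\kappa^{-1}\log\cov(S)\ge\kappa^{-1}\log 2$.
\item If $H$ is infinite, then it is uniformly non-amenable, with a constant depending only on $G$.
\item If $S^2$ is covered by $K$ left translates of $S$, then $S$ is covered by at most $K^\kappa$ cosets of a finite subgroup.
\end{enumerate}
\end{cor}

Together with the odd case, this answers de la Harpe's question for all large exponents, including powers of two.

\begin{cor}\label{freecor}
There is $n_1$ such that $B(m,n)$ is uniformly non-amenable, and so has uniform exponential growth, for all $m\ge2$ and all $n\ge n_1$.
\end{cor}

\begin{rem}
Inequality (\ref{CSEq}) is false in even exponent, and $\cov(S)$ cannot be replaced by $|S|$ above. Indeed, let $n\ge2^{48}$ be divisible by $2^9$. Then $B(2,n)$ has arbitrarily large finite $2$-subgroups $F$, and the centralizer of each contains a copy $\langle x,y\rangle$ of $B(2,n)$ \cite{Iv,IO97}. The set $V=F\cup\{x^{\pm1},y^{\pm1}\}$ generates an infinite group, yet $|V^j|\le5^j|F|$.
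\end{rem}

Our second theorem shows that concentration on a coset of a finite subgroup is the only obstruction to (\ref{CSEq}). Let $\mu(V)$ be the maximum of $|V\cap gF|$ over all elements $g$ and all finite subgroups $F$.

\begin{thm}\label{safinthm}
Let $G$ be a non-elementary hyperbolic group, and let $p,n_0$ be as in Theorem \ref{mainthm}. There is $c=c(G)>0$ such that for every multiple $n\ge n_0$ of $p$, every non-empty finite set $V\subset G/G^n$ and every $j\ge1$,
$$|V^j|\ge\left(c\,\frac{|V|}{\mu(V)}\right)^{[(j+1)/2]}.$$
\end{thm}

\subsection{Connection with other works}
Our main external input is Coulon's approximation of $G/G^n$ by groups $G_k$ acting on uniformly hyperbolic spaces \cite{Cou}. As in \cite{CS}, we lift a finite set to a level $k$ where its displacement is large but bounded. There we find a short loxodromic element, by the result of Koubi \cite{Ko} in the sharp form of Breuillard--Fujiwara \cite{BF}. We then conjugate a power of it by coset representatives, a method used by Arzhantseva--Lysenok \cite{AL} for hyperbolic groups and by Cui--Jiang--Yang \cite{CJY} for relatively hyperbolic groups.

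The difficulty in even exponent is that the actions of the $G_k$ are not uniformly acylindrical. We therefore count cosets of finite subgroups and never their elements. We also need a criterion for an element of $G_k$ to survive in $G/G^n$ which does not depend on the size of finite subgroups. This is Proposition \ref{SurviveProp}; for odd exponents, a criterion of this kind is due to Coulon \cite{Cou2}.

For Theorem \ref{mainthm}, we verify the criterion by encoding a square-free word in the \textit{lengths} of the pieces of a broken line, since no isometry can change these lengths. The use of Thue's words in the Burnside problem goes back to Novikov and Adian. Non-amenability is also deduced from the non-triviality of power-free words by Cascioli--Shepherd--Tent \cite{CST}. For Theorem \ref{safinthm}, we count power-free words by induction on their length, as in \cite{CS}.

\medskip
\textbf{Structure of the paper.} Section \ref{PrelimSection} collects the background and fixes the constants. Short loxodromic elements are produced in Section \ref{ShortSection}, and the survival criterion is proved in Section \ref{SurviveSection}. Sections \ref{MainSection} and \ref{SafinSection} prove the two theorems.

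\section{Preliminary}\label{PrelimSection}

\subsection{Hyperbolic spaces and loxodromic elements}
Let $X$ be a $\delta$-hyperbolic length space, with Gromov product $\langle x,y\rangle_z$. We write $N_t(\cdot)$ for the closed $t$-neighborhood. The implied constants in $O(\cdot)$ are absolute. For an isometry $h$ and a finite set $U$ of isometries, put
$$\|h\|:=\lim_{j\to\infty}\frac{d(x,h^jx)}{j},\qquad \ell(U):=\inf_{x\in X}\max_{u\in U}d(x,ux).$$
Note that $\|h\|\le d(x,hx)$ for all $x$. We call $h$ \textit{loxodromic} if $\|h\|>0$.

A \textit{segment} is a unit speed path $\gamma:[0,l]\to X$ with $d(\gamma(s),\gamma(t))\ge|s-t|-\delta$. Any two points are joined by a segment. An \textit{axis} of a loxodromic $h$ is a $(1,O(\delta))$-quasi-geodesic $\alpha:\mathbb R\to X$ from its repelling to its attracting point, with the implied constant fixed once and for all.

The following facts are standard consequences of tree approximation \cite{CDP}; for the last one see also \cite[Lemma 1]{AL}.

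\begin{lem}\label{HypLem}
There is $R=O(\delta)$, $R\ge\delta$, with the following properties.
\begin{enumerate}
\item Triangles of segments are $R$-thin, and axes with the same endpoints are $R$-close. If two segments or pieces of axes have corresponding endpoints at distance at most $t$, then they are $(t+R)$-close. Moreover, a point of one that is farther than $t+R$ from its ends is within $R$ of the other.
\item If $\alpha$ is an axis of $h$, then $d(h^j\alpha(t),\alpha(t+j\|h\|))\le R$ for all $j,t$. If $\|h\|\ge R$, then $d(x,hx)\ge\|h\|+2d(x,\alpha)-R$ for all $x$.
\item Let $\gamma:[0,l]\to X$ be a segment, $t\ge R$ and $100t\le T\le l'-100t$. If an isometry $h$ satisfies $d(h\gamma(0),\gamma(T))\le t$ and $d(h\gamma(l'),\gamma(l))\le t$, then $\|h\|\ge T-10t$, and $\gamma([10t,l-10t])$ lies within $R$ of an axis of $h$.
\item For a segment $\gamma:[0,l]\to X$, put $f_\gamma(x)=\frac12\big(d(\gamma(0),x)-d(\gamma(l),x)\big)$. If $f_\gamma$ varies by more than $t+R$ on an axis $\alpha$, then $N_R(\alpha)$ contains a subsegment of $\gamma$ of length $t$.
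\item Let $t\ge R$. If $\langle x_{i-1},x_{i+1}\rangle_{x_i}\le t$ and $d(x_i,x_{i+1})\ge20t$ for all $i$, then any segment from $x_0$ to $x_m$ passes within $t+R$ of $x_1,\dots,x_{m-1}$, in this order.
\end{enumerate}
\end{lem}

By (1) and (2), if a subsegment $\gamma([a,a'])$ lies within $R$ of an axis of $h$, then, after possibly inverting $h$,
\begin{equation}\label{ShiftEq}
d\big(h\gamma(t),\gamma(t+\|h\|)\big)=O(\delta)\quad\text{for } a\le t\le a'-\|h\|.
\end{equation}

\begin{lem}[{\cite[Theorem 1.4]{BF}}]\label{BFLem}
Every non-empty finite set $U$ of isometries contains elements $v_1,v_2$, possibly equal, with $\|v_1v_2\|\ge2\ell(U)-O(\delta)$.
\end{lem}

The reference treats geodesic spaces. Passing to an ultrapower makes $X$ geodesic without changing either side of the inequality.

\subsection{Approximation of Burnside groups}
The next statement collects what we use from \cite{Cou}.

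\begin{thm}[Coulon]\label{CoulonThm}
Let $G$ be a non-elementary hyperbolic group. There are $\delta,\rho_0,A_0>0$ and integers $\nu,p\ge1$, with $p=128$ if $G$ is free, with the following property. For every $\rho\ge\rho_0$ there are arbitrarily small $\varepsilon>0$, and corresponding $\tau>0$, $n_0$ and rescaled Cayley graph $X_0$ of $G$, such that the following holds for all multiples $n\ge n_0$ of $p$.

The group $G/G^n$ is the direct limit of epimorphisms $G=G_0\to G_1\to\cdots$. Each $G_k$ acts properly and cocompactly on a $\delta$-hyperbolic length space $X_k$, and:
\begin{enumerate}
\item[(a)] Every loxodromic $h\in G_k$ has $\|h\|\ge\tau$.
\item[(b)] If $U\subset G_k$ generates a non-elementary subgroup, then the set of points moved at most $t$ by every element of $U$ has diameter at most $\nu t+A_0$.
\end{enumerate}
Let $X$ be the space $X_k$ with its metric multiplied by $\varepsilon$. Then $X_{k+1}$ is the quotient by $K_k=\ker(G_k\to G_{k+1})$ of the space $(\dot X,\dot d)$ obtained by attaching hyperbolic cones of radius $\rho$ to $X$ along a $G_k$-invariant family $\mathcal Y$ of subsets. Moreover:
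\begin{enumerate}
\item[(c)] Each $Y\in\mathcal Y$ lies in the $1$-neighborhood, in $X$, of an axis of a loxodromic element whose stable length in $X_k$ is at most $10\delta$.
\item[(d)] We have $\dot d(x,ux)\ge\rho/20$ for all $x\in X$ and $u\in K_k\setminus\{1\}$.
\item[(e)] The apices in $X_{k+1}$ are $2\rho$-separated and have finite stabilizers.
\end{enumerate}
\end{thm}

\begin{rem}
The sequence is obtained by iterating \cite[Proposition 5.1]{Cou}, and $\varepsilon$ is the rescaling factor there. Item (b) is the Margulis lemma \cite[Proposition 3.5]{Cou}, combined with the uniform bounds in Proposition 5.1. Items (c)--(e) come from the small cancellation construction of \cite[\S4]{Cou} used to prove that proposition. One value of $\rho$ is fixed in that proof. The small cancellation theorem allows every sufficiently large radius with the same $\delta$, and enlarging the radius affects only $\varepsilon$, $\tau$ and $n_0$.
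\end{rem}

We recall how $\dot d$ is computed on $X$. It is the infimum of the lengths of finite chains of points of $X$. A step from $x$ to $y$ has length $d_X(x,y)$, or length $\varphi(d_Y(x,y))$ if both points lie in some $Y\in\mathcal Y$, where $d_Y\ge d_X$ is the length metric of $Y$. The function $\varphi$ is concave and non-decreasing, with $0\le\varphi(t)\le t$, and $t\le\pi\sinh(\varphi(t)/2)$ whenever $\varphi(t)<2\rho$. It follows that $\varphi\circ d_X\le\dot d\le d_X$, and so
\begin{equation}\label{SinhEq}
\dot d(x,y)<2t\le2\rho\quad\Longrightarrow\quad d_X(x,y)\le\pi\sinh t.
\end{equation}
We write $\zeta:X\to X_{k+1}$ for the natural equivariant $1$-Lipschitz map.

\subsection{Elementary subgroups}
An elementary subgroup of $G_k$ is finite or virtually cyclic. For a loxodromic $b$, we write $E(b)$ for the maximal elementary subgroup containing it.

\begin{lem}\label{CosetLem}
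Every elementary subgroup $Q\le G_k$ has a finite subgroup $F$ with the following property. If $\Sigma$ lies in a left coset of $Q$, and $\Sigma x$ has diameter at most $t$ for some $x\in X_k$, then $\Sigma$ meets at most $2(2t/\tau+1)$ left cosets of $F$.
\end{lem}
\begin{proof}
If $Q$ is finite, take $F=Q$. Otherwise a subgroup $Q^+$ of index at most $2$ has an epimorphism $\chi:Q^+\to\mathbb Z$ with finite kernel $F$. By (a), $\|g\|\ge\tau|\chi(g)|$ on $Q^+$. So if $u,u'\in\Sigma$ lie in the same left coset of $Q^+$, then $|\chi(u^{-1}u')|\le t/\tau$.
\end{proof}

\subsection{Choice of constants}
Let $C_0$ be a sufficiently large absolute constant. Put
$$\eta=10^4(\nu R+A_0),\qquad r=C_0\eta,\qquad q=16\nu+10,$$
$$\Theta=\varepsilon^{-1}\pi\sinh r,\qquad \Delta=C_0\nu\Theta,\qquad D=3000\Delta,\qquad\lambda=(2q+2)\varepsilon D+2.$$
The number $\lambda$ depends on neither $\rho$ nor $\varepsilon$, so we may choose these two afterwards.

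By the stability of local quasi-geodesics \cite{CDP}, there is $M=M(\lambda,\delta)\ge C_0R+1$ with the following property. Let $\beta$ be a $1$-Lipschitz path in a $\delta$-hyperbolic length space, with $d(\beta(s),\beta(t))\ge(|s-t|-1)/\lambda$ whenever $|s-t|\le M$. Then
\begin{equation}\label{QGEq}
d(\beta(s),\beta(t))\ge|s-t|/M-M\quad\text{for all }s,t,
\end{equation}
and each subpath of $\beta$ is at Hausdorff distance at most $M$ from any segment with the same endpoints.

Set $\rho=\max\{\rho_0,2r,1000M^2\}$ and $L=\pi\sinh(5M)$. Finally, fix $\varepsilon\le1/2$ in Theorem \ref{CoulonThm} so small that $\varepsilon R\le1$ and $D\ge1000qL$. All these constants, together with $\tau$, $n_0$ and $X_0$, now depend only on $G$. From here on, $n\ge n_0$ is a multiple of $p$.

\section{Short loxodromic elements}\label{ShortSection}

A \textit{lift} of $V\subset G/G^n$ is a subset of some $G_k$ that maps bijectively onto $V$. The next lemma is the choice of level made in \cite{CS}.

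\begin{lem}\label{LevelLem}
Let $V\subset G/G^n$ be a finite set generating an infinite subgroup. Then $V$ has either a lift $U\subset G_0$ with $\ell(U)<r$, or a lift $U\subset G_k$ with $r\le\ell(U)\le\Theta$.
\end{lem}
\begin{proof}
The maps $X_k\to X_{k+1}$ are $\varepsilon$-Lipschitz, so there is a least level at which $V$ has a lift $U'$ with $\ell(U')<r$. Suppose this level is $k+1\ge1$, and let $x\in X_{k+1}$ be moved less than $r$ by $U'$.

Suppose that $x$ lies in a cone, at distance $\rho-t$ from its apex. As $\langle U'\rangle$ is infinite, (e) shows that some element of $U'$ moves the apex by at least $2\rho$. So $2\rho\le2(\rho-t)+r$, that is, $t\le r/2$. Hence in all cases some point $\zeta(y)$ is moved less than $2r$ by $U'$.

Each element of $U'$ therefore has a preimage $u\in G_k$ with $\dot d(y,uy)<2r$. By (\ref{SinhEq}), these preimages form a lift $U$ with $\ell(U)\le\Theta$. Minimality of the level gives $\ell(U)\ge r$.
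\end{proof}

Let $j_0$ bound the number of elements of $G$ that move any given point of $X_0$ less than $r$. In the first case of the lemma, $|V|\le j_0$.

\begin{cor}\label{SymCor}
Let $S\ni1$ be a finite symmetric set generating an infinite subgroup of $G/G^n$. Then some $G_k$ contains a finite symmetric set $U\ni1$ with $r\le\ell(U)\le\Theta$, whose image contains $S$ and lies in $S^{j_0}$.
\end{cor}
\begin{proof}
Take a lift given by Lemma \ref{LevelLem}, and add its inverses and $1$. This does not change $\ell$. Call the result $U_0$. If $\ell(U_0)\ge r$, we are done.

Otherwise $U_0\subset G_0$. Since $\langle U_0\rangle$ is infinite, $|U_0^{j_0}|>j_0$, so there is a least $j\le j_0$ with $\ell(U_0^j)\ge r$. Then $\ell(U_0^j)\le2\ell(U_0^{j-1})<2r\le\Theta$, and we take $U=U_0^j$.
\end{proof}

\begin{lem}\label{ShortLem}
Let $U\subset G_k$ be finite with $r\le\ell(U)\le\Theta$. There are $v_1,v_2\in U$ such that $b=v_1v_2$ satisfies $r\le\|b\|\le2\Theta$. Moreover, $b$ has an axis $\alpha$ such that $o=\alpha(0)$ is $O(\delta)$-close to $v_2\alpha$ and is moved at most $2\Theta$ by $U$.
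\end{lem}
\begin{proof}
Take $v_1,v_2$ from Lemma \ref{BFLem}, and a point $x$ moved at most $\ell(U)+\delta$ by $U$. Both $b$ and its conjugate $v_2v_1$ move $x$ by at most $\|b\|+O(\delta)$. By Lemma \ref{HypLem}(2), $x$ is $O(\delta)$-close to their axes $\alpha$ and $v_2\alpha$. Parametrize $\alpha$ so that $d(\alpha(0),x)=O(\delta)$.
\end{proof}

\section{Elements surviving in the Burnside quotient}\label{SurviveSection}

\begin{defn}
A segment in $X_k$ is \textit{repetitive} if there is $h\in G_k$ with $\|h\|\ge D$ such that a subsegment of length $q\|h\|+D$ lies within $R$ of an axis of $h$.
\end{defn}

The extra length $D$ absorbs the errors made in passing between levels, so the same constants work at every level.

\begin{prop}\label{SurviveProp}
Let $g\in G_k\setminus\{1\}$ and $x\in X_k$. If some segment $\gamma$ from $x$ to $gx$ is not repetitive, then $g$ has non-trivial image in $G/G^n$.
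\end{prop}

By induction on the level, it suffices to show that $g\notin K_k$ and that a segment from $\zeta(x)$ to $\zeta(gx)$ is not repetitive. These are the next two lemmas. In both, $\gamma$ is parametrized by arc length in the rescaled space $X$.

\begin{lem}\label{QGLem}
The path $\beta=\zeta\circ\gamma$ satisfies (\ref{QGEq}), and its subpaths are $M$-close to segments with the same endpoints. Moreover, $g\notin K_k$.
\end{lem}
\begin{proof}
A loxodromic element of stable length at most $10\delta$ in $X_k$ has a power of stable length in $[D,2D]$. So no subsegment of $\gamma$ of length $(2q+1)D$ in $X_k$ lies within $R$ of its axis. By Lemma \ref{HypLem}(4) and (c), the $1$-Lipschitz function $f_\gamma$, computed in $X$, varies by at most $\lambda$ on each $Y\in\mathcal Y$.

Since $\varphi$ is concave and $\varphi(\lambda)\ge\varphi(2)\ge1$, we have $\min\{t,\lambda\}\le\lambda\varphi(t)$ for all $t\ge0$. Summing over chains shows that $f_\gamma$ is $\lambda$-Lipschitz for $\dot d$. Hence
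$$\dot d(\gamma(s),\gamma(t))\ge(|s-t|-1)/\lambda.$$
By (d), the left side equals $d(\beta(s),\beta(t))$ when $|s-t|\le\rho/40$. As $M\le\rho/40$, the first assertion follows from the choice of $M$.

If $g\in K_k$, then $\beta$ is closed, so $\gamma$ has length at most $M^2$ by (\ref{QGEq}). Then $\dot d(x,gx)\le M^2<\rho/20$, contradicting (d).
\end{proof}

\begin{lem}
A segment $\gamma'$ in $X_{k+1}$ with the same endpoints as $\beta$ is not repetitive.
\end{lem}
\begin{proof}
Suppose that $\gamma'([a,a'])$ lies within $R$ of an axis of $\bar h\in G_{k+1}$, where $T=\|\bar h\|\ge D$ and $a'-a=qT+D$. We may assume that (\ref{ShiftEq}) holds for $\bar h$. Choose parameters $t_0,\dots,t_q,t',t''$ at which $\beta$ is $M$-close to
$$\gamma'(a),\ \gamma'(a+T),\ \dots,\ \gamma'(a+qT),\quad\gamma'(a'-T),\quad\gamma'(a')$$
respectively. The path $\beta$ is $1$-Lipschitz and its initial subpaths are $M$-close to segments. So each of the differences $t_{i+1}-t_i$, $t'-t_{q-1}$ and $t''-t_q$ is at least $D-3M$.

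We first lift $\bar h$. The paths $\bar h\beta([t_0,t'])$ and $\beta([t_1,t''])$ have corresponding endpoints within $3M$. Hence for each $t\in[t_0,t']$ there is $t^*$ with $d(\bar h\beta(t),\beta(t^*))<10M$. We take $t_i^*=t_{i+1}$ for $i<q$, and $(t')^*=t''$. Choose a preimage $h_t\in G_k$ of $\bar h$ with
$$\dot d(h_t\gamma(t),\gamma(t^*))<10M.$$
If $|s-t|\le1$, then $d(\beta(s^*),\beta(t^*))\le21M$, so $|s^*-t^*|\le22M^2$ by (\ref{QGEq}). Therefore
$$\dot d(h_s\gamma(t),h_t\gamma(t))\le43M^2<\rho/20,$$
and $h_s=h_t$ by (d). Thus all the $h_t$ are equal to one element $h$. By (\ref{SinhEq}),
$$d_X(h\gamma(t_i),\gamma(t_{i+1}))\le L\quad(0\le i<q),\qquad d_X(h\gamma(t'),\gamma(t''))\le L.$$

Now apply Lemma \ref{HypLem}(3) in $X$ to $\gamma|_{[t_0,t'']}$. It gives $\|h\|_X\ge D-3M-10L\ge D/2$, and shows that $\gamma([t_0+10L,t''-10L])$ lies within $\varepsilon R$ of an axis of $h$. Since $t_{i+1}-t_i\ge\|h\|_X-L$, this subsegment has length at least
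$$q(\|h\|_X-L)+D-3M-20L\ge q\|h\|_X+D/2.$$
Returning to $X_k$ multiplies lengths by $1/\varepsilon\ge2$. So $\gamma$ is repetitive, a contradiction.
\end{proof}

This proves Proposition \ref{SurviveProp}.

\section{Proof of Theorem \ref{mainthm}}\label{MainSection}

If $\langle S\rangle$ is finite, then $\cov(S)=1$ and there is nothing to prove. Otherwise, take $U\subset G_k$ from Corollary \ref{SymCor}, and $b,\alpha,o$ from Lemma \ref{ShortLem}.

If $g\notin E(b)$, then $b$ and $gbg^{-1}$ generate a non-elementary subgroup. Both move every point of $N_{100\Theta}(\alpha)\cap N_{100\Theta}(g\alpha)$ by at most $203\Theta$. So (b) gives
\begin{equation}\label{OverlapEq}
\operatorname{diam}\big(N_{100\Theta}(\alpha)\cap N_{100\Theta}(g\alpha)\big)\le\Delta\quad\text{for }g\notin E(b).
\end{equation}
Fix a positive power $v$ of $b$ with $100\Delta\le\|v\|\le101\Delta$. Its exponent is at most $101\Delta/r$.

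\subsection{Square-free words}
A \textit{square of period $P$} in a sequence is a pair of adjacent equal blocks of length $P$.

\begin{lem}\label{WordLem}
Let $w=v^{e_1}c_1\cdots v^{e_m}c_m$, where $m\ge1$, $|e_i|\in\{1,2,3\}$ and $c_i\in U^{12}$. Assume that $c_i\notin E(b)$ for $i<m$, and that $(|e_1|,\dots,|e_m|)$ has no square of period at least $2$. Then $w$ has non-trivial image in $G/G^n$.
\end{lem}
\begin{proof}
Put $g_i=v^{e_1}c_1\cdots v^{e_{i-1}}c_{i-1}$ and $x_i=g_io$ for $1\le i\le m+1$. Among the cosets $g_1E(b),\dots,g_mE(b)$, consecutive ones are distinct.

As $d(o,c_io)\le24\Theta$, a segment from $x_i$ to $x_{i+1}$ lies within $30\Theta$ of $g_i\alpha$, and its length is within $30\Theta$ of $|e_i|\|v\|$. By (\ref{OverlapEq}), $\langle x_{i-1},x_{i+1}\rangle_{x_i}\le2\Delta$.

Let $\gamma$ be a segment from $o$ to $wo$. By Lemma \ref{HypLem}(5) and (1), its domain is divided by cut points $t_1<\dots<t_{m+1}$ into intervals $I_i=[t_i,t_{i+1}]$ such that:
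\begin{itemize}
\item the length of $I_i$ is within $8\Delta$ of $|e_i|\|v\|$, and so lies in $[90\Delta,311\Delta]$;
\item $\gamma(t)\in N_R(g_i\alpha)$ whenever $t\in I_i$ is at least $5\Delta$ from the ends of $I_i$.
\end{itemize}
In particular $w\ne1$ in $G_k$. By Proposition \ref{SurviveProp}, it remains to show that $\gamma$ is not repetitive.

Suppose that it is. By (\ref{ShiftEq}), there are $h\in G_k$, $T\ge D$ and an interval $J$ of length at least $T+D$ such that $d(h\gamma(t),\gamma(t+T))=O(\delta)$ on $J$. Then (\ref{OverlapEq}) gives
\begin{equation}\label{MatchEq}
I_i\subset J\ \text{ and }\ \operatorname{length}\big((I_i+T)\cap I_j\big)>12\Delta\quad\Longrightarrow\quad hg_iE(b)=g_jE(b).
\end{equation}

Call $t_i$ \textit{inner} if $I_{i-1}\cup I_i\subset J$. For an inner $t_i$, the point $t_i+T$ is within $12\Delta$ of a cut point. Otherwise one interval $I_j$ would overlap both $I_{i-1}+T$ and $I_i+T$ by more than $12\Delta$, and (\ref{MatchEq}) would give $g_{i-1}E(b)=g_iE(b)$. Consecutive inner points are matched in this way with consecutive cut points. Otherwise some $I_i+T$ would overlap two consecutive intervals by more than $12\Delta$, again contradicting (\ref{MatchEq}).

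So there is $P$ with $|t_i+T-t_{i+P}|\le12\Delta$ for all inner $t_i$, and $P\ge2$ because $T\ge D$. If $t_i$ and $t_{i+1}$ are inner, then $|e_i|\|v\|$ and $|e_{i+P}|\|v\|$ differ by at most $40\Delta$. Hence $|e_i|=|e_{i+P}|$.

The first inner point satisfies $t_{i_0}\le\min J+622\Delta$. So $t_{i_0+P}\le\min J+T+634\Delta$, and $t_{i_0},\dots,t_{i_0+P}$ are all inner. This yields a square of period $P$, a contradiction.
\end{proof}

By Thue \cite{Th}, there is an infinite sequence $a_1,a_2,\dots$ in $\{1,2,3\}$ with no squares. The doubled sequence $a_1,a_1,a_2,a_2,\dots$ then has no square of period $P\ge2$. Indeed, its entries in positions $i$ and $i+1$ agree exactly when $i$ is odd, which forces $P$ to be even. Keeping every second entry would then give a square in $(a_j)$.

\subsection{Expansion}
Let $U_1\subset U^6$ consist of $N\ge2$ elements lying in distinct left cosets of $E(b)$. For $s\in U_1$ and $a\in\{1,2,3\}$, let $u_{s,a}$ be the image of $sv^as^{-1}$ in $G/G^n$. Put $\Omega_a=\{u_{s,a}:s\in U_1\}$. Then $\Omega_a\subset S^{\kappa_0}$ for some $\kappa_0$ depending only on $G$. Lemma \ref{WordLem} with $m=2$ shows that $|\Omega_a|=N$.

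\begin{lem}\label{ExpandLem}
For every finite $A\subset G/G^n$, we have $\sum_{a=1}^3|\Omega_aA|\ge(N-1)|A|$.
\end{lem}
\begin{proof}
Let $A$ be a smallest counterexample. For every $x\in A$, the inequality holds for $A\setminus\{x\}$, so
$$\sum_{a=1}^3\big|\Omega_aA\setminus\Omega_a(A\setminus\{x\})\big|\le N-2.$$
Hence for every $x\in A$ and every $a$, at least two elements $s\in U_1$ satisfy $u_{s,a}x=u_{s',a}x'$ for some $x'\in A\setminus\{x\}$ and some $s'\in U_1$. Necessarily $s'\ne s$.

Starting from any $x_0\in A$, we can therefore construct an infinite sequence in $A$ with
$$x_j=u_{s_j',a_j}^{-1}\,u_{s_j,a_j}\,x_{j-1},\qquad s_j\ne s_j',\qquad s_j\ne s_{j-1}'.$$
Since $A$ is finite, $x_i=x_j$ for some $i<j$. After conjugation, this says that
$$v^{-a_j}\big((s_j')^{-1}s_j\big)\,v^{a_j}\big(s_j^{-1}s_{j-1}'\big)\,v^{-a_{j-1}}\cdots v^{a_{i+1}}\big(s_{i+1}^{-1}s_j'\big)$$
has trivial image in $G/G^n$. The absolute values of the exponents form a reversed block of the doubled sequence. This contradicts Lemma \ref{WordLem}.
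\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The group $\langle U\rangle$ maps onto an infinite periodic group, so it is not virtually cyclic. Thus its orbit of the trivial coset in $G_k/E(b)$ is infinite, and $U^6$ meets at least $7$ cosets of $E(b)$. Take $U_1$ maximal, so that $N\ge7$. By Lemma \ref{ExpandLem},
$$|S^{\kappa_0}A|\ge\frac{N-1}{3}|A|\ge\max\{2,N/4\}\cdot|A|$$
for every finite $A$. Iterating gives $|S^{(j+1)\kappa_0}A|\ge2^{j-2}N|A|$.

On the other hand, $U$ lies in $N$ left cosets of $E(b)$, and $Uo$ has diameter at most $4\Theta$. Lemma \ref{CosetLem} gives $\cov(S)\le2(8\Theta/\tau+1)N$. So the theorem holds with $\kappa=(j+1)\kappa_0$, where $2^{j-3}\ge8\Theta/\tau+1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Item (1) follows from $|S^{j\kappa}|\ge\cov(S)^j$. Item (3) follows from $\cov(S)|S|\le|S^{\kappa+1}|\le K^\kappa|S|$.

For (2), take $N=7$ and $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$. Then $|\Omega|\le21$ and $|\Omega A|\ge2|A|$, so $\sum_{u\in\Omega}|uA\,\triangle\,A|\ge2|A|$ for all finite $A$. Let $f\in\ell^2(H)$ be a unit vector. Integrating over the superlevel sets of $|f|^2$ gives
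$$2\le\sum_{u\in\Omega}\big\|u|f|^2-|f|^2\big\|_1\le2\sum_{u\in\Omega}\|uf-f\|_2.$$
As $\Omega\subset S^{\kappa_0}$, some $s\in S$ has $\|sf-f\|_2\ge1/(21\kappa_0)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freecor}]
A large integer $n$ has a large divisor $n'$ which is either odd or a power of $2$. The group $B(2,n')$ is uniformly non-amenable, by \cite{Os} in the first case and by Corollary \ref{maincor} in the second. It is a quotient of $B(m,n)$.

Uniform non-amenability passes from a quotient to the whole group. Indeed, taking $\ell^2$-norms over the fibers defines an equivariant, norm-preserving, $1$-Lipschitz map between the two $\ell^2$-spaces.
\end{proof}

\section{Proof of Theorem \ref{safinthm}}\label{SafinSection}

Write $\mu=\mu(V)$, and let $C_1,C_2,\dots$ denote constants $\ge1$ depending only on $G$. By decreasing $c$, we may assume that $|V|/\mu$ exceeds any given constant of this kind. In particular, $\langle V\rangle$ is infinite and $|V|>j_0$.

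Lemma \ref{LevelLem} then gives a lift $U\subset G_k$ with $r\le\ell(U)\le\Theta$. Take $v_1,v_2,b,\alpha,o$ from Lemma \ref{ShortLem}. Any coset of a finite subgroup of $G_k$ contains at most $\mu$ elements of $U$, or of a translate of $U$.

\begin{lem}\label{FollowLem}
Let $\sigma$ be a piece of length $\eta$ of an axis, at distance $O(\Theta)$ from $o$. Let $v\in\{1,v_1,v_2\}$, and let $\beta$ be a segment or an axis. Then at most $m_0:=C_1\mu$ elements $g\in Uv$ satisfy $g\sigma\subset N_{100R}(\beta)$.
\end{lem}
\begin{proof}
The endpoints of $g\sigma$ lie in the part of $N_{100R}(\beta)$ within $O(\Theta)$ of $o$. This part is covered by $O(\Theta/\delta)$ balls of radius $200R$. Sort the elements $g$ according to the pair of balls containing the two endpoints.

Within one class, the elements $g^{-1}g'$ move both endpoints of $\sigma$ by at most $400R$. By (b) and the choice of $\eta$, they generate an elementary subgroup. By Lemma \ref{CosetLem}, each class meets a bounded number of cosets of a finite subgroup.
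\end{proof}

\subsection{Constructing the alphabet}
By the projection of a set to an axis, we mean the set of parameters of almost nearest points. The projection of a point is well defined up to $O(\delta)$.

\begin{lem}\label{AlphabetLem}
There are $v\in\{1,v_1,v_2\}$, a set $W\subset Uv$ with $|W|\ge|V|/C_2$, an axis $\xi$ passing within $O(\delta)$ of $o$, and parameters $t_-,t_+$ with $|t_+-t_-|\ge r/5$, such that for all $g\in W$ the projection of $g^{\pm1}\xi$ to $\xi$ lies within $O(\eta)$ of $t_\pm$.
\end{lem}
\begin{proof}
Put $\alpha'(t)=v_2\alpha(t)$, so that $v_1\alpha'(t)$ is $R$-close to $\alpha(t+\|b\|)$. Call $s\in U$ \textit{exceptional} if, for some $\xi_1,\xi_2\in\{\alpha,\alpha'\}$, one of $s\xi_1$ and $\xi_2$ projects to the other with diameter greater than $10\eta$.

In that case the two axes stay $R$-close along a stretch of length $9\eta$. Both pass within $O(\Theta)$ of $o$, so this stretch can be chosen within $O(\Theta)$ of $o$. Thus $s$ maps one of $O(\Theta/\eta)$ fixed pieces $\xi_1([i\eta,(i+1)\eta])$ into $N_R(\xi_2)$. By Lemma \ref{FollowLem} and our assumption on $|V|/\mu$, at most half of $U$ is exceptional.

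Let $s$ be non-exceptional. Let $P,P'$ be the projections of $s^{-1}o$ to $\alpha,\alpha'$, and let $Q,Q'$ be those of $so$. As $o$ is close to both axes, we have the following projections to $\xi$, up to $O(\eta)$:
$$\begin{array}{c|cccc}
(g,\xi)&(s,\alpha)&(s,\alpha')&(sv_2,\alpha)&(sv_1,\alpha')\\ \hline
g\xi&Q&Q'&Q&Q'\\
g^{-1}\xi&P&P'&P'&P-\|b\|
\end{array}$$
The four differences satisfy
$$(Q-P')+(Q'-P+\|b\|)-(Q-P)-(Q'-P')=\|b\|\ge r,$$
so one of them has absolute value at least $r/4$. Each entry ranges over an interval of length $O(\Theta)$ as $s$ varies. Hence a definite proportion of the non-exceptional elements share the same such column and the same two entries up to $\eta$. The corresponding elements $g$ form $W$.
\end{proof}

Put $x=\xi(t_-)$, $y=\xi(t_+)$ and $z=\xi((t_-+t_+)/2)$. Let $\sigma$ be the piece of $\xi$ of length $\eta$ centered at $z$. For $g,g'\in W$, a segment from $g^{-1}z$ to $z$ passes $O(\eta)$-close to $x$, and one from $z$ to $g'z$ passes $O(\eta)$-close to $y$. Hence
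$$\langle g^{-1}z,g'z\rangle_z=O(\eta),\qquad r/20\le d(z,gz)=O(\Theta).$$

For a word $w=g_1\cdots g_j$ over $W$, put $w_i=g_1\cdots g_i$ and $z_i=w_iz$. Let $\gamma_w$ be any segment from $x$ to $wy$. Since $r=C_0\eta$, Lemma \ref{HypLem}(5) applies to $x,z_0,\dots,z_j,wy$. So $\gamma_w$ passes $O(\eta)$-close to each $w_ix$, $z_i$ and $w_iy$, and it passes the points $z_i$ in order. With Lemma \ref{HypLem}(1), we get
\begin{equation}\label{AlongEq}
w_i\sigma\subset N_R(\gamma_w),\qquad d(z_i,z_{i'})\ge|i-i'|\,r/40.
\end{equation}

\subsection{Counting words}
Call $w$ \textit{bad} if there are $i<i'$ and $h\in G_k$ such that
$$\|h\|\ge D,\qquad d(z_i,z_{i'})\ge8\nu\|h\|,$$
and $w_i\sigma,\dots,w_{i'}\sigma$ all lie within $10R$ of an axis of $h$. Otherwise call $w$ \textit{good}. Prefixes of good words are good. Let $\mathcal N_j$ be the number of good words of length $j$.

\begin{lem}\label{CountLem}
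For all $j\ge0$, we have $\mathcal N_{j+1}\ge\frac12|W|\,\mathcal N_j$.
\end{lem}
\begin{proof}
We use induction on $j$. Consider a bad word of length $j+1$ whose prefix of length $j$ is good. Its witness $(i,i',h)$ has $i'=j+1$. Let $t>i$ be the least index with
$$\Lambda:=d(z_i,z_t)\ge\tfrac12d(z_i,z_{j+1}),$$
and put $l=j+1-t$. Then $\Lambda\ge4\nu\|h\|\ge4D$. As the steps have length $O(\Theta)$, we get $d(z_t,z_{j+1})\ge\Lambda/2$. By (\ref{AlongEq}), it follows that $l\ge1$ and $t-i\le C_3l$.

Fix $i$, $t$ and the first $t$ letters. Every possible witness $h$ moves both $z_i$ and $z_t$ by at most $2\|h\|\le\Lambda/(2\nu)$. Since $\Lambda>\Lambda/2+A_0$, item (b) shows that these witnesses generate an elementary subgroup. Their axes are therefore $R$-close to one fixed axis. By Lemma \ref{FollowLem}, there are at most $m_0$ choices for each of the last $l$ letters. Hence
$$\mathcal N_{j+1}\ge|W|\,\mathcal N_j-\sum_{l=1}^{j}C_3\,l\,m_0^l\,\mathcal N_{j+1-l}.$$
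We may assume that $|W|\ge8C_3m_0$. By induction, $\mathcal N_{j+1-l}\le(2/|W|)^{l-1}\mathcal N_j$. So the sum is at most
$$C_3m_0\,\mathcal N_j\sum_{l\ge1}l\,2^{1-l}=4C_3m_0\,\mathcal N_j\le\tfrac12|W|\,\mathcal N_j,$$
as required.
\end{proof}

\begin{lem}\label{FiberLem}
At most $m_0^j$ good words of length $j$ have the same image in $G/G^n$.
\end{lem}
\begin{proof}
Let $w,w'$ be good words with the same image, and let $\gamma$ be a segment from $wy$ to $w'y$. It splits into two subsegments, lying within $R$ of $\gamma_w$ and of $\gamma_{w'}$ respectively.

Suppose that $\gamma$ is repetitive, with witness $h$. As $q=16\nu+10$, one of $\gamma_w,\gamma_{w'}$ has a subsegment of length $(8\nu+4)\|h\|$ within $5R$ of an axis of $h$. The translates of $\sigma$ in (\ref{AlongEq}) occur along it with gaps $O(\Theta)\le D\le\|h\|$. So $w$ or $w'$ is bad, a contradiction.

Thus $w^{-1}\gamma$ is not repetitive, and Proposition \ref{SurviveProp} shows that $w=w'$ in $G_k$. All words with a given value in $G_k$ satisfy (\ref{AlongEq}) for one and the same segment. By Lemma \ref{FollowLem}, each successive letter then has at most $m_0$ possible values.
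\end{proof}

By Lemmas \ref{CountLem} and \ref{FiberLem}, the image of $W^j$ in $G/G^n$ has at least
$$\left(\frac{|W|}{2m_0}\right)^j\ge\left(\frac{|V|}{2C_1C_2\,\mu}\right)^j$$
elements. Now $W^jv^{-1}$ lies in $U^j$ if $v=1$, and in $U^{2j-1}$ otherwise. Since $|V^i|$ is non-decreasing in $i$, the same lower bound holds for $|V^{2j-1}|$ and $|V^{2j}|$. This proves Theorem \ref{safinthm}. \qed

\end{document}
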